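\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nt}[thm]{Notation}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}

\title{Iwasawa Decompositions for Locally Compact Quantum Gelfand Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monod proved that every Gelfand pair $(G,K)$ has a decomposition $G=KP$ with $P$ amenable. We decide what remains of this theorem for locally compact quantum groups. Every quantum Gelfand pair is unimodular and has a canonical amenable boundary on which the compact subgroup acts transitively. This boundary is at once the Furstenberg boundary and the Poisson boundary of every generating bi-invariant normal state. The subgroup $P$ does not survive: the Drinfeld double of $O_d^+$, $d\ge3$, is a Kac algebra with a Gelfand pair and has no cocompact amenable closed quantum subgroup.
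\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group and $K$ a compact subgroup such that the bi-$K$-invariant integrable functions commute under convolution. It is classical that $G$ is then unimodular. Monod \cite{Mon} found a much stronger consequence: there is a closed amenable subgroup $P$ with $G=KP$. Thus $K$ is transitive on the Furstenberg boundary of $G$, as it is for semisimple Lie groups \cite{Fur}. Wendt and Yamashita \cite{WY} recently proved the corresponding Liouville property for random walks. Caprace, Kalantar and Monod \cite{CKM} conjectured that every second countable group of type I has a cocompact amenable subgroup; see \cite{HM} for groups acting on trees.

For quantum groups, results of this kind are known for Drinfeld doubles. A compact quantum group is a Gelfand subgroup of its double when its fusion rules are commutative. The Poisson boundaries in this case were studied by Izumi \cite{Izu}, Tomatsu \cite{Tom}, and Vaes and Vander Vennet \cite{VV}. Habbestad, Hataishi and Neshveyev \cite{HHN} identified them with Furstenberg--Hamana boundaries. For the double of a $q$-deformed compact Lie group there is even a Borel subgroup. For general locally compact quantum groups, Poisson boundaries were introduced in \cite{KNR} and the spherical Fourier transform in \cite{Cas}. To our knowledge, it has not been decided whether Monod's theorem holds in this generality.

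In this paper we answer that question. Monod's theorem can be read as a statement about an action or about a subgroup. For groups the two readings are equivalent. We show that for quantum groups the first is true and the second is false.

We first prove that a quantum Gelfand pair is unimodular (Theorem \ref{ThmUni}). We then construct an amenable action on which the compact subgroup is transitive (Theorem \ref{ThmIwa}). It is the unique amenable action without non-trivial equivariant self-maps (Theorem \ref{ThmRigid}), and it is the Poisson boundary of every generating bi-invariant normal state (Proposition \ref{PropPoisson}). The construction needs no countability, regularity or coamenability assumption. It also applies when commutativity holds only for the functionals fixed by a finite group of automorphisms. This covers the extended quantum $SU(1,1)$ group.

In the other direction, we show that a cocompact amenable subgroup forces the boundary to embed, as an algebra, in the functions on the quantum group. For the double of $O_d^+$ the boundary carries a projection that would then become a matrix projection of non-integer rank. So no such subgroup exists (Theorem \ref{ThmCounter}). In particular, the quantum analogue of the conjecture in \cite{CKM} fails.

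We mention one limitation. We do not treat pairs that merely have bounded multiplicities and no finite grading as above.

\subsection*{Structure of the paper}

Section \ref{SectPre} fixes the notation, and Section \ref{SectUni} proves unimodularity. In Section \ref{SectBoundary} we construct and characterise the boundary. Section \ref{SectSub} derives the condition that an amenable subgroup imposes on it. Sections \ref{SectSU} and \ref{SectDouble} contain the two examples.

\section{Preliminaries and notation}\label{SectPre}

We write $\iota$ for identity maps and $\otimes$ for von Neumann algebraic tensor products, and we use leg numbering. Composition of maps is written as juxtaposition. The abbreviation ucp means unital completely positive. Such maps are not assumed to be normal.

\subsection*{Quantum groups}

Let $\G=(M,\Delta)$ be a locally compact quantum group in the sense of \cite{KV1,KV2}. We write $\varphi,\psi$ for the left and right Haar weights, $\delta$ for the modular element, $\tau$ for the scaling group and $W\in M\otimes\hat M$ for the multiplicative unitary. The dual left Haar weight is $\hat\varphi$, with modular group $\hat\sigma$. For $\omega,\omega'\in M_*$ put
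\[
\omega*\omega'=(\omega\otimes\omega')\Delta,\qquad \lambda(\omega)=(\omega\otimes\iota)(W).
\]
Then $\lambda$ is an injective homomorphism with $\sigma$-weakly dense range in $\hat M$. We use the following facts from \cite{KV1,KV2}. If $\Delta(x)$ equals $1\otimes x$ or $x\otimes1$, then $x$ is a scalar. The unitaries $\delta^{it}$ are group-like, and
\begin{gather}
\hat\sigma_t(\lambda(\omega))=\lambda\big(\omega(\delta^{-it}\tau_{-t}(\,\cdot\,))\big),\label{EqnModular}\\
\psi\big((\iota\otimes\omega)\Delta(x)\big)=\omega(1)\psi(x),\qquad x\in M^+,\ \omega\in M_*^+.\label{EqnRightInv}
\end{gather}

\subsection*{Actions}

A $\G$-algebra is a von Neumann algebra $Y$ with an injective normal unital $*$-homomorphism $\alpha:Y\to M\otimes Y$ such that $(\iota\otimes\alpha)\alpha=(\Delta\otimes\iota)\alpha$. Put $L_\omega=(\omega\otimes\iota)\alpha$ for $\omega\in M_*$. A ucp map between $\G$-algebras is \emph{equivariant} if it commutes with every $L_\omega$.

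We call $Y$ \emph{amenable} if there is an equivariant ucp map
\[
\Psi:(M\otimes Y,\Delta\otimes\iota)\to(Y,\alpha)\qquad\text{with}\qquad\Psi\alpha=\iota;
\]
see \cite{DCDR}. For groups this is the usual notion of an amenable action. The quantum group $\G$ is amenable if the trivial action on $\mathbb C$ is, that is, if $M$ has a left invariant state.

The algebra $M$ is a $\G$-algebra through $\Delta$. On $M$ we also have the maps $R_\omega=(\iota\otimes\omega)\Delta$. They commute with all $L_{\omega'}$ and satisfy $R_\omega R_{\omega'}=R_{\omega*\omega'}$.

\subsection*{Compact subgroups}

Let $\K$ be a compact closed quantum subgroup of $\G$. Averaging over $\K$ on the left and on the right gives commuting faithful normal conditional expectations $E_l,E_r$ on $M$. They commute with $\tau$ and satisfy
\begin{equation}\label{EqnE}
\Delta E_l=(E_l\otimes\iota)\Delta,\quad \Delta E_r=(\iota\otimes E_r)\Delta,\quad (E_r\otimes\iota)\Delta=(\iota\otimes E_l)\Delta .
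\end{equation}
Moreover, there is a projection $P\in\hat M$ with
\begin{equation}\label{EqnP}
\lambda(\omega E_lE_r)=P\lambda(\omega)P,\qquad\omega\in M_*.
\end{equation}
See \cite[(3.1), Lemma 3.7 and its proof]{Cas}, where the maps are called $T_\gamma$ and $T_\beta$. These statements do not use unimodularity.

\begin{nt}
Let $F$ be a finite group of automorphisms $\theta$ of $M$ that commute with $E_l$ and $E_r$ and satisfy $\Delta\theta=(\theta\otimes\theta)\Delta$. The main case is $F=\{\iota\}$. Put
\[
A=\frac1{|F|}\sum_{\theta\in F}\theta,\qquad E=AE_lE_r .
\]
Then $E$ is a faithful normal conditional expectation. Let $\cS$ be the set of normal states $\mu$ on $M$ with $\mu E=\mu$. It is convex, and it is closed under convolution by \eqref{EqnE}.
\end{nt}

\begin{dfn}
We call $(\G,\K)$ an \emph{$F$-Gelfand pair} if $\cS$ is commutative, and a \emph{Gelfand pair} if this holds for $F=\{\iota\}$.
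\end{dfn}

By \eqref{EqnP}, $(\G,\K)$ is a Gelfand pair exactly when $P\hat MP$ is abelian. Throughout Sections \ref{SectUni}--\ref{SectSub} we fix an $F$-Gelfand pair.

\section{Unimodularity}\label{SectUni}

\begin{lem}\label{LemP}
We have $\hat\sigma_t(P)=P$ for all $t\in\mathbb R$.
\end{lem}

\begin{proof}
By \eqref{EqnE}, the element $y=\delta^{-it}E_r(\delta^{it})$ satisfies $\Delta(y)=1\otimes y$. So $E_r(\delta^{it})=c(t)\delta^{it}$ for a scalar $c(t)$. Since $E_r$ is idempotent, $c(t)\in\{0,1\}$. As $c$ is continuous and $c(0)=1$, we get $c=1$. In the same way $E_l(\delta^{it})=\delta^{it}$.

It follows that $E_lE_r$ commutes with the map $x\mapsto\delta^{-it}\tau_{-t}(x)$. By \eqref{EqnModular} and \eqref{EqnP}, we get $\hat\sigma_t(PxP)=P\hat\sigma_t(x)P$ for $x\in\lambda(M_*)$, and hence for all $x\in\hat M$. Take $x=1$.
\end{proof}

\begin{thm}\label{ThmUni}
The quantum group $\G$ is unimodular, and every state in $\cS$ is invariant under the scaling group.
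\end{thm}

\begin{proof}
Each $\theta\in F$ rescales $\varphi$ and has finite order, so it preserves $\varphi$. It therefore induces an automorphism $\hat\theta$ of the dual quantum group with $\hat\theta(\lambda(\omega))=\lambda(\omega\theta^{-1})$. For the same reason $\hat\theta$ preserves $\hat\varphi$, so it commutes with $\hat\sigma$. It fixes $P$ by \eqref{EqnP}.

Let $Q$ be the algebra of elements of $P\hat MP$ fixed by all $\hat\theta$. The normal projection $x\mapsto|F|^{-1}\sum_\theta\hat\theta(PxP)$ onto $Q$ sends $\lambda(\omega)$ to $\lambda(\omega E)$. So $\lambda(\cS)$ spans a $\sigma$-weakly dense subspace of $Q$, and $Q$ is abelian.

By Lemma \ref{LemP}, $\hat\varphi$ is semifinite on $P\hat MP$. Averaging over $F$ shows that it is semifinite on $Q$. Since $Q$ is invariant under $\hat\sigma$, the modular group of $\hat\varphi|_Q$ is $\hat\sigma|_Q$ \cite[Chapter VIII]{Tak}. This group is trivial because $Q$ is abelian. By \eqref{EqnModular},
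\[
\mu(\delta^{-it}\tau_{-t}(x))=\mu(x),\qquad\mu\in\cS,\ x\in M .
\]
Taking $x=1$ gives $E(\delta^{it})=1$ for all $t$. Thus $E\big((\delta^{it}-1)^*(\delta^{it}-1)\big)=0$, and $\delta=1$ by faithfulness. The displayed identity now says that $\mu\tau_t=\mu$.
\end{proof}

\begin{rmk}
The Plancherel--Godement theorem \cite[Theorem 7.1]{Cas} assumes that $\G$ is unimodular. By Theorem \ref{ThmUni}, this hypothesis is automatic for Gelfand pairs.
\end{rmk}

\section{The boundary of a Gelfand pair}\label{SectBoundary}

\subsection*{Harmonic elements}

We use the quantum version of the functions with the mean value property over $K$; compare \cite{Fur}.

\begin{dfn}
Put $B=\{x\in M\mid R_\mu(x)=x\text{ for all }\mu\in\cS\}$.
\end{dfn}

This is a $\sigma$-weakly closed operator system, but in general not a subalgebra. By \eqref{EqnE} we have $E_rR_\mu=R_\mu$ for $\mu\in\cS$, so $B\subseteq E_r(M)$. The maps $L_\omega$, $E_l$ and $\theta\in F$ commute with every $R_\mu$, $\mu\in\cS$. Hence they preserve $B$.

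\begin{lem}\label{LemPhi}
There is a ucp projection $\Phi$ of $M$ onto $B$ with $\Phi R_\mu=\Phi$ for all $\mu\in\cS$. It commutes with every normal linear map that commutes with all $R_\mu$, $\mu\in\cS$.
\end{lem}

\begin{proof}
For a non-empty finite set $D\subseteq\cS$ and $n\ge1$, let $\mu_{D,n}$ be the convolution product of the states $\frac1n\sum_{k=1}^n\nu^{*k}$, $\nu\in D$. By commutativity, for $\nu\in D$,
\[
\|\nu*\mu_{D,n}-\mu_{D,n}\|=\|\mu_{D,n}*\nu-\mu_{D,n}\|\le 2/n .
\]
Let $\Phi$ be the pointwise $\sigma$-weak limit of $R_{\mu_{D,n}}$ along a cofinal ultrafilter. Then $R_\nu\Phi=\Phi=\Phi R_\nu$ for all $\nu\in\cS$, and $\Phi$ is the identity on $B$. The last assertion passes to the limit by normality.
\end{proof}

By \cite{CE}, $B$ is a C$^*$-algebra for the product $x\circ y=\Phi(xy)$, with the matrix order inherited from $M$. It is a dual space, so it is a von Neumann algebra.

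As in \cite{Izu,KNR}, the restriction $\alpha$ of $\Delta$ to $B$ is an action. We recall the argument. Let $\iota\otimes\Phi$ be the limit of $\iota\otimes R_{\mu_{D,n}}$ along the same ultrafilter. It is a ucp projection onto
\[
\{z\in M\otimes M\mid(\omega\otimes\iota)(z)\in B\text{ for all }\omega\in M_*\}.
\]
This space is $CB(M_*,B)$, and so it is unitally completely isometric to the von Neumann algebra $M\otimes B$ \cite[Section 7.2]{ER}. Its Choi--Effros product is therefore the product of $M\otimes B$. Hence
\[
\alpha(x)\alpha(y)=(\iota\otimes\Phi)\Delta(xy)=\Delta\Phi(xy)=\alpha(x\circ y),\qquad x,y\in B .
\]

We write $B^{\K}=E_l(B)$ for the $\K$-invariant elements of $B$.

\begin{thm}[Iwasawa decomposition]\label{ThmIwa}
The $\G$-algebra $B$ is amenable, and $\dim B^{\K}\le|F|$. In particular, for a Gelfand pair, $\K$ acts transitively on $B$, in the sense that $B^{\K}=\mathbb C1$.
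\end{thm}

\begin{proof}
Let $x\in B$ satisfy $E(x)=x$. Let $\omega_1,\omega_2$ be normal states on $M$, and put $\mu_j=\omega_jE\in\cS$. Then
\[
\omega_1(x)=\mu_1(R_{\mu_2}(x))=(\mu_1*\mu_2)(x)=(\mu_2*\mu_1)(x)=\omega_2(x).
\]
So $x$ is a scalar. Since $E$ preserves $B$, there is a faithful normal state $\kappa$ on $B$ with
\begin{equation}\label{EqnKappa}
E(x)=\kappa(x)1,\qquad \mu(x)=\kappa(x),\qquad x\in B,\ \mu\in\cS .
\end{equation}

The map $E_l$ is a faithful ucp idempotent on $B$. By the Schwarz inequality, its range $B^{\K}$ is a C$^*$-subalgebra. The group $F$ acts on this subalgebra, and the action is ergodic by \eqref{EqnKappa}. By \cite{HLS}, each irreducible representation of $F$ occurs with multiplicity at most its dimension. Thus $\dim B^{\K}\le|F|$.

Finally, put $\Psi=\Phi(\iota\otimes\kappa):M\otimes B\to B$. This map is ucp, and it is equivariant by Lemma \ref{LemPhi}. For $x\in B$ and any $\mu\in\cS$, \eqref{EqnKappa} gives $\Psi\alpha(x)=\Phi R_\mu(x)=x$.
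\end{proof}

\subsection*{Rigidity}

The next theorem says that $B$ is the Furstenberg boundary of $\G$. Deducing rigidity from uniqueness of the invariant state is the method used for Drinfeld doubles in \cite{HHN}.

\begin{thm}\label{ThmRigid}
The boundary $B$ has the following properties.
\begin{enumerate}
\item The only equivariant ucp map $B\to B$ is the identity.
\item Every $\G$-algebra $Y$ admits an equivariant ucp map to $B$, and every equivariant ucp map $B\to Y$ is completely isometric.
\item $B$ is an equivariant retract of every amenable $\G$-algebra. Up to isomorphism, it is the only amenable $\G$-algebra with property \textup{(1)}.
\item $\G$ is amenable if and only if $B=\mathbb C1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\phi:B\to B$ be equivariant and ucp. Assume first that it commutes with $F$. Fix $\mu\in\cS$. Then $L_\mu E_l=L_\mu$ and $AL_\mu=L_\mu A$, so $AL_\mu(x)=\kappa(x)1$ for $x\in B$. As $\phi$ commutes with $AL_\mu$, we get $\kappa\phi=\kappa$.

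For $x\in B$ and $\omega\in M_*$ we have $\omega(x)=\omega(R_\mu(x))=\kappa(L_\omega(x))$. Therefore
\[
\omega(\phi(x))=\kappa(L_\omega\phi(x))=\kappa\phi(L_\omega(x))=\omega(x),
\]
and $\phi=\iota$.

In general, the relation $L_\omega\theta=\theta L_{\omega\theta}$ shows that each $\theta\phi\theta^{-1}$ is equivariant. The average of these maps commutes with $F$, so it is the identity. Unitaries are extreme points of the unit ball, so $\phi$ fixes every unitary of $B$. Hence $\phi=\iota$.

(2) For a normal state $\omega$ on $Y$, the map $\Phi(\iota\otimes\omega)\alpha:Y\to B$ is equivariant and ucp. By (1), it is a left inverse of every equivariant ucp map $B\to Y$.

(3) If $Y$ is amenable through $\Psi$, then $x\mapsto\Psi(x\otimes1)$ is an equivariant ucp map $B\to Y$. It has a left inverse by the proof of (2). If $Y$ also satisfies (1), the two maps are mutually inverse. A unital complete order isomorphism of von Neumann algebras is a $*$-isomorphism.

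(4) Apply (3) to $Y=\mathbb C$, and use Theorem \ref{ThmIwa} for the converse.
\end{proof}

\subsection*{Poisson boundaries}

Call $\mu\in\cS$ \emph{generating} if the state $\mu'=\sum_{n\ge1}2^{-n}\mu^{*n}$ is faithful. The following proof uses Foguel's estimate for commuting contractions \cite{Fog}. For groups, compare \cite{WY}.

\begin{prop}\label{PropPoisson}
If $\mu\in\cS$ is generating, then $B=\{x\in M\mid R_\mu(x)=x\}$.
\end{prop}

\begin{proof}
Suppose that $R_\mu(x)=x$, so that $R_{\mu'}(x)=x$. Let $\nu\in\cS$ satisfy $\varepsilon\nu\le\mu'$ for some $0<\varepsilon<1$. Write $\mu'=\varepsilon\nu+(1-\varepsilon)\nu'$ with $\nu'\in\cS$. The contractions $S=\frac12(\iota+R_\nu)$ and $S'=\frac12(\iota+R_{\nu'})$ commute, and $x$ is fixed by $\varepsilon S+(1-\varepsilon)S'$. The binomial theorem gives
\[
\|(\iota-R_\nu)S^k\|\le c_k:=2^{1-k}\binom k{\lfloor k/2\rfloor},
\]
and $c_k\to0$. Hence, as $n\to\infty$,
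\[
\|x-R_\nu(x)\|\le\sum_{k=0}^n\binom nk\varepsilon^k(1-\varepsilon)^{n-k}c_k\|x\|\longrightarrow0 .
\]
So $R_\nu(x)=x$.

Since $\mu'$ is faithful, the normal states dominated by multiples of $\mu'$ are norm dense among all normal states. Composing with $E$ preserves such domination. So the states $\nu$ considered above are dense in $\cS$, and $x\in B$.
\end{proof}

\begin{rmk}
For a classical Gelfand pair $(G,K)$, Theorem \ref{ThmIwa} gives back Monod's theorem. The $G$-continuous elements of $B$ form an algebra $C(X)$, with $X$ a compact $G$-space. Its $K$-invariant elements are constant, so $X=G/P$ with $G=KP$. The map $\Phi$ sends uniformly continuous functions on $G$ into $C(X)$. Evaluation at the base point then gives a $P$-invariant mean, so $P$ is amenable.
\end{rmk}

\section{Amenable subgroups}\label{SectSub}

Let $\PP$ be a closed quantum subgroup of $\G$. Right translation is an action $\rho:M\to M\otimes L^\infty(\PP)$ with $(\Delta\otimes\iota)\rho=(\iota\otimes\rho)\Delta$; see \cite{Vae}. Its fixed point algebra $L^\infty(\G/\PP)$ is invariant under all $L_\omega$.

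\begin{dfn}
We say that $\K\backslash\G/\PP$ is \emph{finite} if $E_l(L^\infty(\G/\PP))$ is finite dimensional.
\end{dfn}

For groups, the dimension is one exactly when $G=KP$. If $K$ is open, the dimension is finite exactly when $P$ is cocompact.

\begin{lem}\label{LemFaithful}
If $\K\backslash\G/\PP$ is finite, then $\Phi$ is faithful on $Y=L^\infty(\G/\PP)$.
\end{lem}

\begin{proof}
We have $\kappa\Phi=\kappa E_l\Phi=\kappa\Phi E_l$. Since $E_l$ is normal and $E_l(Y)$ is finite dimensional, the restriction of $\kappa\Phi$ to $Y$ is normal. Extend it to a normal state $\omega_0$ on $M$.

Let $y\in Y^+$ with $\Phi(y)=0$. For every $\omega\in M_*$,
\[
\omega(R_{\omega_0}(y))=\omega_0(L_\omega(y))=\kappa(L_\omega\Phi(y))=0 .
\]
So $R_{\omega_0}(y)=0$. By \eqref{EqnRightInv} we get $\psi(y)=0$, and so $y=0$.
\end{proof}

\begin{prop}\label{PropEmbed}
If $\PP$ is amenable and $\K\backslash\G/\PP$ is finite, then there is an equivariant injective unital $*$-homomorphism $\phi:(B,\circ)\to L^\infty(\G/\PP)$.
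\end{prop}

\begin{proof}
Let $m$ be a left invariant state on $L^\infty(\PP)$. Define $\phi:B\to M$ by
\[
\omega(\phi(x))=m\big((\omega\otimes\iota)\rho(x)\big),\qquad\omega\in M_* .
\]
This map is ucp and equivariant. Invariance of $m$ gives $(\iota\otimes\omega')\rho\phi=\phi$ for every normal state $\omega'$ on $L^\infty(\PP)$. So $\phi$ takes values in $L^\infty(\G/\PP)$. By Theorem \ref{ThmRigid}, $\Phi\phi=\iota$.

For $x\in B$, the element $a=\phi(x^*\circ x)-\phi(x)^*\phi(x)$ is positive by the Schwarz inequality. The same inequality for $\Phi:M\to(B,\circ)$ gives
\[
\Phi(a)\le x^*\circ x-\Phi\phi(x)^*\circ\Phi\phi(x)=0 .
\]
By Lemma \ref{LemFaithful}, $a=0$. Polarisation shows that $\phi$ is multiplicative.
\end{proof}

\section{Example: $SU_q(1,1)_{\rm ext}$}\label{SectSU}

Let $\G$ be the quantum group of Koelink and Kustermans \cite{KK}, and let $\K=\mathbb T$ be its diagonal subgroup. We need the following results of \cite[Section 8]{Cas}. The algebra $N=E_lE_r(M)$ has a grading $N_+\oplus N_-$. Here $N_+$ is a function algebra containing the sign function $e$, and $N_-$ anticommutes with $e$. One has $\Delta(e)=e\otimes e$. The algebra $P\hat MP$ is a direct integral of matrix algebras of size at most $2$, and it is not abelian. Under $\lambda$, the bi-invariant functionals that vanish on $N_-$ go to fields of diagonal matrices.

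Take $F=\{\iota,\operatorname{Ad}e\}$. It commutes with $E_l$ and $E_r$ because $e\in N$. The states in $\cS$ vanish on $N_-$, so they commute. Thus $(\G,\mathbb T)$ is an $F$-Gelfand pair, although it is not a Gelfand pair.

\begin{cor}
The Furstenberg boundary $B$ of $SU_q(1,1)_{\rm ext}$ is amenable and satisfies $\dim B^{\mathbb T}\le2$. It is the Poisson boundary of every generating state in $\cS$.
\end{cor}

\section{Example: the Drinfeld double of $O_d^+$}\label{SectDouble}

Fix $d\ge3$, and let $0<q<1$ satisfy $q+q^{-1}=d$. Let $\K=O_d^+$, with comultiplication $\Delta_{\K}$ and Haar state $h$. Its irreducible representations are $v_n\in B(\cH_n)\otimes L^\infty(\K)$, $n\ge0$. They have the fusion rules of $SU(2)$, and their intertwiners are given by Temperley--Lieb diagrams \cite{Ban}. Put $u=v_1$ and $d_n=\dim v_n$, with $d_{-1}=0$. Then
\begin{equation}\label{EqnDim}
d_n=\frac{q^{-n-1}-q^{n+1}}{q^{-1}-q},\qquad d_{n-1}-qd_n=-q^{n+1}.
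\end{equation}
Let $\tr_n$ be the normalised trace on $B(\cH_n)$. Since $\K$ is of Kac type, for $b\in B(\cH_n)$,
\begin{equation}\label{EqnKac}
(\tr_n\otimes\iota)(v_n(b\otimes1)v_n^*)=(\tr_n\otimes\iota)(v_n^*(b\otimes1)v_n)=\tr_n(b)1 .
\end{equation}

\subsection*{The Gelfand pair}

We use the convention $v\otimes w=w_{23}v_{13}$. Put $\ell=\prod_nB(\cH_n)$ and $V=(v_n)_n\in\ell\otimes L^\infty(\K)$. Define $\hat\Delta$ on $\ell$ by $(\hat\Delta\otimes\iota)(V)=V_{23}V_{13}$. The Drinfeld double \cite{PW,BV} is the Kac algebra $\G=(M,\Delta)$ with
\[
M=\ell\otimes L^\infty(\K),\qquad
\Delta(x\otimes a)=V_{32}^*\,\hat\Delta(x)_{13}\,\Delta_{\K}(a)_{24}\,V_{32}.
\]

Evaluation of the first leg at $n=0$ is a normal surjection $\pi:M\to L^\infty(\K)$ that intertwines the comultiplications. It makes $\K$ a compact open subgroup, acting on $M$ by $\alpha_{\K}=(\pi\otimes\iota)\Delta$. Identify $\ell$ with $\ell\otimes1$. The formula for $\Delta$ gives
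\[
E_r=\iota\otimes h,\qquad \alpha_{\K}(x)=V_{21}^*(1\otimes x)V_{21},\qquad x\in\ell .
\]
So $E_lE_r(M)$ is the centre of $\ell$. With $F$ trivial, $\cS$ is the norm closed convex hull of the states $\mu_n=\tr_n\otimes h$. By \eqref{EqnKac},
\[
R_{\mu_n}(x)=(\iota\otimes\tr_n)\hat\Delta(x),\qquad x\in\ell .
\]
The convolution of the $\mu_n$ is therefore given by the normalised fusion rules. Thus $(\G,\K)$ is a Gelfand pair, and $\mu_1$ is generating.

Write $R=R_{\mu_1}$, and let $f$ be the central element $(1/d_n)_n$ of $\ell$. The fusion rules give $R(f)\le\frac2df$. Since $\Phi R=\Phi$, it follows that
\begin{equation}\label{EqnF}
\Phi(f)=0 .
\end{equation}

\subsection*{A projection over the boundary}

Let $p_0\in B(\cH_1)\otimes\ell$ be the element whose $n$-th component is the projection of $u\otimes v_n$ onto $v_{n-1}$. Its component at $n=0$ is zero. The components are intertwiners, which means that $\eta=p_0$ satisfies
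\begin{equation}\label{EqnInv}
(\iota\otimes\alpha_{\K})(\eta)=u_{12}\eta_{13}u_{12}^* .
\end{equation}
Estimates of the following kind underlie the boundary constructions in \cite{VVer,VV}. We include the short computation.

\begin{lem}\label{LemAngle}
We have $-1\otimes f\le(\iota\otimes R)(p_0)-p_0\le1\otimes f$.
\end{lem}

\begin{proof}
It suffices to show that the projections $p_0\otimes1$ and $(\iota\otimes\hat\Delta)(p_0)$ differ by at most $1/d_n$ in norm on $u\otimes v_n\otimes u$. This is clear for $n=0$, so let $n\ge1$. Both projections vanish on $v_{n+2}$. Both are the identity on $v_{n-2}$, if that summand occurs. It remains to consider the two dimensional space $\operatorname{Hom}(v_n,u\otimes v_n\otimes u)$.

Realise $v_n$ as the range of the Jones--Wenzl projection $j_n$ in $u^{\otimes n}$. Let $c=\sum_ie_i\otimes e_i$ be the invariant vector of $u\otimes u$, and put
\[
a=(1\otimes j_n\otimes1)(c\otimes j_n),\qquad b=(1\otimes j_n\otimes1)(j_n\otimes c).
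\]
The map $a$ passes through $v_{n-1}\subset u\otimes v_n$, and $b$ passes through $v_{n-1}\subset v_n\otimes u$. Hence $p_0\otimes1$ is the projection onto $\mathbb Ca$, and $(\iota\otimes\hat\Delta)(p_0)$ is the projection onto $b^\perp$. The norm of their difference is the absolute value of the cosine of the angle between $a$ and $b$.

The partial trace formula for $j_n$ gives $a^*a=b^*b=(d_n/d_{n-1})j_n$. To compute $b^*a$, expand the middle copy of $j_n$ in diagrams. Only the diagram that joins the first two bottom points and the last two top points, with all other strands passing through, survives multiplication by the outer copies of $j_n$. For $n=1$ this diagram is to be read as the identity. Its coefficient is $(-1)^{n-1}/d_{n-1}$ \cite{FK}. So the cosine has absolute value $1/d_n$.
\end{proof}

\begin{prop}\label{PropProj}
There is a projection $p$ in the von Neumann algebra $B(\cH_1)\otimes B$ that satisfies \eqref{EqnInv} and
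\[
(\tr_1\otimes\iota)(p)=\frac qd\,1 .
\]
\end{prop}

\begin{proof}
Put $p_k=(\iota\otimes R)^k(p_0)$. By Lemma \ref{LemAngle} and the inequality $R(f)\le\frac2df$,
\[
\pm(p_{k+1}-p_k)\le(2/d)^k\,1\otimes f .
\]
So $p_k$ converges in norm to a positive contraction $p$, and
\[
\pm(p-p_0)\le\frac d{d-2}\,1\otimes f .
\]
The limit is fixed by $\iota\otimes R$, so its entries lie in $B$ by Proposition \ref{PropPoisson}. It satisfies \eqref{EqnInv}, because $R$ commutes with $\alpha_{\K}$.

Since $p_0$ is a projection, the last estimate gives $0\le p-p^2\le C(1\otimes f)$ for some constant $C$. By \eqref{EqnF}, $(\iota\otimes\Phi)(p^2)=p$. Thus $p$ is a projection for the product $\circ$.

Finally, $(\tr_1\otimes\iota)(p_0)$ is central by \eqref{EqnKac} and \eqref{EqnInv}, with $n$-th component $d_{n-1}/(d\,d_n)$. By \eqref{EqnDim}, it differs from $q/d$ by at most $f$. Therefore
\[
(\tr_1\otimes\iota)(p)=\Phi\big((\tr_1\otimes\iota)(p_0)\big)=\frac qd\,1 .\qedhere
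\]
\end{proof}

\subsection*{Absence of amenable subgroups}

\begin{thm}\label{ThmCounter}
Let $\G$ be the Drinfeld double of $\K=O_d^+$, with $d\ge3$. Then $(\G,\K)$ is a Gelfand pair, but $\G$ has no amenable closed quantum subgroup $\PP$ for which $\K\backslash\G/\PP$ is finite. In particular, there is no decomposition $\G=\K\PP$ with $\PP$ amenable.
\end{thm}

\begin{proof}
Suppose that $\PP$ exists. Take $\phi$ from Proposition \ref{PropEmbed} and $p$ from Proposition \ref{PropProj}. Then
\[
z=(\iota\otimes\pi\phi)(p)\in B(\cH_1)\otimes L^\infty(\K)
\]
is a projection with $(\tr_1\otimes\iota)(z)=q/d$.

The map $\phi$ commutes with $L_{\omega\pi}$ for every $\omega\in L^\infty(\K)_*$. So $(\iota\otimes\phi)(p)$ satisfies \eqref{EqnInv}. Applying $\pi$ gives $(\iota\otimes\Delta_{\K})(z)=u_{12}z_{13}u_{12}^*$, and hence
\[
(\iota\otimes\Delta_{\K})(u^*zu)=(u^*zu)_{13}.
\]
It follows that $u^*zu=T\otimes1$ for a projection $T\in M_d(\mathbb C)$. By \eqref{EqnKac}, $\tr_1(T)=q/d$. So $T$ has rank $q$, which is impossible because $0<q<1$.
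\end{proof}

\begin{rmk}
The quantum group in Theorem \ref{ThmCounter} is of type I. Indeed, its unitary representations correspond to those of the Temperley--Lieb tube algebra \cite{NY}, whose irreducible representations are classified and have finite dimensional weight spaces \cite{GJ}. Since $\K$ is open, finiteness of $\K\backslash\G/\PP$ is the counterpart of cocompactness. So the conjecture of \cite{CKM}, like the subgroup form of Monod's theorem, does not extend to Kac algebras.
\end{rmk}

\end{document}
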